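\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\bP}{\overline\Phi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\capa}{cap}
\title{A variational principle for Gaussian fields\\ above a hard wall}
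\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the probability that a Gaussian field stays above an arbitrary wall on an arbitrary finite set. We show that minus its logarithm is given by a convex variational problem: the Cameron--Martin energy of a shift, plus a one-site potential that counts the remaining violations. When the shifted field is far from the wall, the error is negligible even compared with the potential term. The estimate is dimension-free and requires no Markov property, positive correlations, stationarity or scaling limit. For a stationary field on $\Z^d$, it holds if and only if the spectral measure has a density $S$ with $\int_{\{S>T\}}S=o(1/\log T)$. As applications, we prove the critical window predicted by Li and Shi for fields with a spectral singularity of any order $0<\alpha<d$, and we identify the quenched window and its rate for the free field among i.i.d.\ uniformly elliptic conductances.
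\end{abstract}

\setcounter{section}{-1}
\section{Introduction and main results}

Let $X=(X_x)_{x\in A}$ be a centered Gaussian field on a finite set, and let $h\in\R^A$. We are interested in the hard-wall event and its cost,
\[
 \Omega(h)=\{X_x\ge-h_x\text{ for all }x\in A\},\qquad \cL(h)=-\log\Pp(\Omega(h)).
\]
Depending on the context, this is the problem of entropic repulsion, of persistence, or of the lower tail of a Gaussian maximum.

For the Gaussian free field (GFF) on $\Z^d$, $d\ge3$, Li and Shi \cite{LS} recently found a window of levels in which $\cL$ results from a balance of two costs: the energy of a shift of the whole field, and the expected number of violations that the shift leaves behind. Our main result, Theorem~\ref{thm:main}, shows that this balance is a general law for Gaussian vectors, with an error bound that holds for all sets and all walls. Theorem~\ref{thm:iff} identifies exactly which stationary fields obey it. Theorem~\ref{thm:window} then answers the questions on random environments and on other Gaussian fields raised in \cite[Section~0.4, items (4) and (5)]{LS}.

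\paragraph{Background.}
Bolthausen, Deuschel and Zeitouni \cite{BDZ} expressed the cost of positivity of the GFF through capacity, and Deuschel and Giacomin \cite{DG} described the conditioned field. Leading-order results followed for other Gaussian interfaces \cite{Sak,Kurt}, for Sierpinski carpets \cite{CU} and for random conductances \cite{CP}. Feldheim, Feldheim and Muirhead \cite{FFM} treat stationary fields with a spectral singularity at the origin. In all these results the shift dominates, and the number of violations enters only through its logarithm. In the window of \cite{LS} this number is needed up to a factor $1+o(1)$. The proof there uses the domain Markov property and a large-deviation principle for the harmonic part of the field.

At the other end, Berman \cite{Ber} proved that the extremes of a stationary sequence behave like those of an independent one if the correlation at distance $n$ is $o(1/\log n)$. The normal comparison method behind this theorem (see also \cite{LiShao}) sums absolute correlations over all pairs of sites, and it does not capture the effect of a collective shift. The decoupling inequality of Chen, Dafnis and Paouris \cite{CDP} is dimension-free, but it loses the operator norm of the covariance as a factor in the exponent. Proposition~\ref{prop:poisson} below is a dimension-free Poisson estimate with the sharp constant, even when this norm is unbounded. It plays the role that Janson's inequality \cite{Jan} plays for product measures.

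\subsection{Setting and the variational principle}

After dividing each coordinate by its standard deviation, we may assume that the covariance $K$ of $X$ has unit diagonal. Let $\cH$ be the range of $K$, with the Cameron--Martin norm $\|Kq\|^2=\langle q,Kq\rangle$. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\bP=1-\Phi$. For $\eps>0$, let
\[
 K_\eps=K(I+\eps K)^{-1}.
\]
This is the covariance of the field with mass $\eps$, whose law is that of $X$ reweighted by $\exp\{-\frac\eps2\sum_xX_x^2\}$.

\paragraph{Heuristics.}
A shift by $f\in\cH$ costs $\frac12\|f\|^2$ and leaves a gap $v_x=h_x+f_x$ between the mean and the wall. If the gaps are large and the violations are Poissonian, removing them costs a further $\sum_x\bP(v_x)$. Two effects could make this prediction wrong.
\begin{itemize}
\item \emph{Clustering.} Nearly identical coordinates violate the wall together.
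\item \emph{Loss of variance.} A mass $\eps$ costs at most $\eps/2$ per site, which for $\eps=e^{-v^2}$ is negligible compared with $\bP(v)$. It changes the violation probability appreciably unless $1-K_\eps(x,x)=o(v^{-2})$.
\end{itemize}
It turns out that there is no other obstruction. Fix $\rho\in[0,1)$ and a function $\eta:(0,1)\to[0,1]$ with $\eta(\eps)\log(1/\eps)\to0$ as $\eps\downarrow0$. We call $X$ \emph{$(\rho,\eta)$-admissible} if
\begin{align}
 K(x,y)&\le\rho&&\text{for all }x\ne y,\label{eq:A1}\\
 K_\eps(x,x)&\ge1-\eta(\eps)&&\text{for all }x\text{ and all }\eps\in(0,1).\label{eq:A2}
\end{align}
A field on an infinite set is \emph{admissible} if its standardized restrictions to finite sets are $(\rho,\eta)$-admissible for one pair $(\rho,\eta)$.

The appropriate one-site potential is the function $\psi:(0,\infty)\to(0,\infty)$ defined by
\begin{equation}\label{eq:psi}
 \psi\bigl(t+q(t)\bigr)=-\log\Phi(t)-\tfrac12q(t)^2,\qquad q(t)=\frac{\phi(t)}{\Phi(t)},\qquad t\in\R,
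\end{equation}
and extended by $+\infty$ on $(-\infty,0]$. It is convex and decreasing, and $\psi(v)\sim\bP(v)$ as $v\to\infty$ (Section~\ref{sec:psi}). Put
\begin{equation}\label{eq:J}
 \cJ(h)=\min_{f\in\cH}\Bigl\{\frac12\|f\|^2+\sum_{x\in A}\psi(h_x+f_x)\Bigr\}.
\end{equation}
We always assume $\Pp(\Omega(h))>0$, which means that $h+f>0$ for some $f\in\cH$. The minimizer $f^*$ then exists and is unique.

\begin{theorem}[Variational principle]\label{thm:main}
For every $(\rho,\eta)$ there is a bounded function $\delta:(0,\infty)\to[0,\infty)$, with $\delta(v)\to0$ as $v\to\infty$, such that the following holds for every $(\rho,\eta)$-admissible $X$ and every wall $h$. With $v=h+f^*$ and $m=\E[X\mid\Omega(h)]$,
\begin{equation}\label{eq:main}
 0\le\cJ(h)-\cL(h)\le\sum_{x\in A}\delta(v_x)\psi(v_x)-\frac12\|m-f^*\|^2.
\end{equation}
\end{theorem}

The function $\delta$ does not depend on $|A|$. The first inequality holds for every Gaussian vector. The second controls both the probability and the distance from the conditional mean to the optimal shift. Here are three consequences.

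\begin{corollary}\label{cor:main}
Consider any sequence of $(\rho,\eta)$-admissible vectors and walls.
\begin{enumerate}[label=(\alph*)]
\item If all correlations are nonnegative and $\min_xh_x\to\infty$, then
\[
 \cL(h)\sim\min_{f\in\cH,\ f\ge0}\Bigl\{\frac12\|f\|^2+\sum_{x}\bP(h_x+f_x)\Bigr\}.
\]
\item If $h$ is constant, $h\to\infty$ and $h^2\bP(h)\Var(\sum_xX_x)=o(|A|)$, then $\cL(h)\sim|A|\bP(h)$.
\item If $h\le0$ and $v_*=\min_xv_x\to\infty$, then $\cL(h)=(1-o(v_*^{-2}))\cJ(h)$.
\end{enumerate}
\end{corollary}

\subsection{The range of validity}

For stationary fields the hypothesis cannot be weakened. Integrals over $[-\pi,\pi]^d$ and spectral densities refer to the measure $\dd\xi/(2\pi)^d$.

\begin{theorem}[Stationary fields]\label{thm:iff}
For a centered stationary Gaussian field on $\Z^d$, $d\ge1$, with unit variance, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
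\item The spectral measure is absolutely continuous, and its density $S$ satisfies
\begin{equation}\label{eq:LlogL}
 \int_{\{S>T\}}S=o(1/\log T)\qquad(T\to\infty).
\end{equation}
\item The field is admissible.
\item For some function $\delta$ vanishing at infinity, \eqref{eq:main} holds for all finite $A\subset\Z^d$ and all walls.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:LlogL} holds whenever $\int S\log^+S<\infty$. Free fields provide a second class of examples, with no symmetry. For an infinite connected network with conductances $\omega$, let $Lu(x)=\sum_y\omega_{xy}(u(x)-u(y))$ and $p_t=e^{-tL}$. Its GFF has covariance $g^\omega=\int_0^\infty p_t\dd t$.

\begin{proposition}[Free fields]\label{prop:network}
If $\sup_x\sum_y\omega_{xy}<\infty$ and $\sup_x\int_T^\infty p_t(x,x)\dd t=o(1/\log T)$, then the GFF is admissible.
\end{proposition}

This covers every transient vertex-transitive graph and all uniformly elliptic conductances on $\Z^d$, $d\ge3$, since in both cases $p_t(x,x)\le Ct^{-3/2}$; see \cite{Woe,Del}.

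\subsection{Critical windows}

We evaluate the variational problem for two families of centered Gaussian fields $\varphi$ on $\Z^d$. Write $\sigma_x^2=\Var\varphi_x$.
\begin{enumerate}[label=(M\arabic*)]
\item \emph{Spectral singularities.} The field is stationary. It has a spectral density that satisfies \eqref{eq:LlogL} and $S(\xi)\sim(\xi\cdot\mathbf a\xi)^{-\alpha/2}$ as $\xi\to0$, where $0<\alpha<d$ and $\mathbf a$ is positive definite. Put $g=\sigma_0^2$. The density may vanish, or have other singularities, away from the origin.
\item \emph{Random conductances.} Here $d\ge3$, and $\varphi$ is the GFF for i.i.d.\ nearest-neighbour conductances taking values in a compact subset of $(0,\infty)$. Put $\alpha=2$, let $\mathbf a$ be the homogenized conductivity, and let $g$ be the essential supremum of $\sigma_0^2$. The law $\Pp$ is quenched, and $\mathbf P,\mathbf E$ refer to the conductances.
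\end{enumerate}
Let $D$ be the closure of a bounded Lipschitz domain $D^\circ$, and $D_N=(ND)\cap\Z^d$. For deterministic levels $0\le h_N=O(\sqrt{\log N})$, set $\Omega_N=\{\varphi\ge-h_N\text{ on }D_N\}$. Let $p(t)=\mathbf E[\bP(t/\sigma_0)]$, with no averaging in (M1), and define
\[
 a_N=\frac{N^{d-\alpha}}{\log N},\qquad \lambda_N=p(h_N)\,N^\alpha\log N .
\]
Let $h_N^*$ be the level for which $\lambda_N=1$. Since $\log p(t)\sim-t^2/(2g)$, we have $(h_N^*)^2\sim2\alpha g\log N$. The limiting energy and capacity are
\[
 \cE(F)=\int_{\R^d}(\xi\cdot\mathbf a\xi)^{\alpha/2}|\widehat F(\xi)|^2\frac{\dd\xi}{(2\pi)^d},\qquad
 \capa(D)=\inf\{\cE(F):F\in C_c^\infty,\ F\ge1\text{ on }D\},
\]
and the rate in the window is
\begin{equation}\label{eq:C}
 \cC(\lambda)=\min_{F\in\dot H^{\alpha/2}(\R^d)}\Bigl\{\frac g{4\alpha}\cE(F)+\lambda\int_De^{-F}\Bigr\}.
\end{equation}
We denote its unique minimizer by $F_\lambda$.

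\begin{theorem}[The three regimes]\label{thm:window}
The following hold in \textup{(M1)}, and $\mathbf P$-almost surely in \textup{(M2)}.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda_N\to\lambda\in(0,\infty)$, then $-\log\Pp(\Omega_N)\sim\cC(\lambda)\,a_N$. Moreover, for $\chi\in C_c^\infty(D^\circ)$,
\begin{equation}\label{eq:profile}
 \frac{h_N}{gN^d}\sum_x\chi(x/N)\varphi_x\longrightarrow\int\chi F_\lambda\qquad\text{in probability under }\Pp(\,\cdot\mid\Omega_N).
\end{equation}
\item If $\lambda_N\to0$, then $-\log\Pp(\Omega_N)\sim|D|\,\lambda_Na_N$.
\item If $\lambda_N\to\infty$, then $-\log\Pp(\Omega_N)\sim\frac12\capa(D)\,(h_N^*-h_N)^2N^{d-\alpha}$.
\end{enumerate}
\end{theorem}

In (M1), the level $h_N^2=g(2\alpha\log N+\log\log N+2\beta)$ gives $\lambda=e^{-\beta}/(2\sqrt{\pi\alpha})$. Part (i) thus confirms the location, speed and rate predicted in \cite{LS}. The case $\alpha=4$, $d\ge5$, includes the membrane model. The case $\alpha=2$ includes the three GFF theorems of \cite{LS}, and it removes their restriction $\beta_N^2=o(\log N)$ below the window. For levels a fixed fraction below $h_N^*$, part (iii) overlaps with \cite{BDZ,CP,FFM}.

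In (M2), the disorder moves the window by much more than the usual term $\log\log N$.

\begin{proposition}[Location of the quenched window]\label{prop:location}
In \textup{(M2)}, let $\omega_-$ be the essential infimum of the conductances, and suppose that $0<\mathbf P(\omega_e=\omega_-)<1$. Then
\[
 4g\log N-(h_N^*)^2\asymp(\log N)^{d/(2d-2)}.
\]
\end{proposition}

\paragraph{Strategy of the proofs.}
We do not decompose the field into a local and a macroscopic part. Instead we subtract its conditional mean. This splits $\cL(h)$ exactly into an energy and the cost of the wall for a field that is tilted so as to remain centered. A one-dimensional convexity argument bounds the second cost above by $\sum_x\psi(v_x)$.

The matching lower bound is the main step. We soften the constraints and impose them one at a time, in decreasing order of the gap, restoring the centering after each step. Every intermediate law is centered and log-concave relative to the Gaussian law, and therefore has Gaussian upper tail bounds. These upper bounds show that the earlier constraints hardly feel a localized downward shift at the next site. This yields a sharp lower bound on the Laplace transform at that site, which log-concavity converts into a sharp lower bound on its tail.

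\subsection{Discussion and open problems}
\begin{enumerate}[label=(\arabic*)]
\item \emph{Beyond admissibility.} The proof of Theorem~\ref{thm:iff} shows that a stationary field violating \eqref{eq:A2} profits from reducing its variance. For which fields does it suffice to optimize over both the mean and the covariance? The planar GFF also lies outside our class.
\item \emph{Continuous parameter.} For fields on $\R^d$, condition \eqref{eq:A1} fails at short distances. The potential should then count clusters of violations.
\item \emph{Interlacements.} Our arguments rely on log-concavity, and they do not address the predictions of \cite{LS} for cover levels.
\end{enumerate}

\subsection{Organization}
Section~\ref{sec:prelim} introduces the centered problem. Sections~\ref{sec:product} and~\ref{sec:poisson} bound its cost from above and from below. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} and its corollary, Section~\ref{sec:range} treats admissibility, and Section~\ref{sec:window} treats the critical windows.

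\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We realize the field as $X_x(w)=e_x\cdot w$, where $w$ has the standard Gaussian law $\gamma$ on $\R^n$ and the $e_x$ are unit vectors spanning $\R^n$. Each $f\in\cH$ has the form $f_x=e_x\cdot z$, with $\|f\|=|z|$. We write $\mu[\cdot]$ for integration against a measure $\mu$.

If $Y$ is jointly Gaussian with $X$, then $f=\Cov(Y,X_\cdot)$ belongs to $\cH$ and $\|f\|^2\le\Var Y$, by orthogonal projection. For $f\in\cH$ and $q\in\R^A$,
\begin{equation}\label{eq:square}
 \frac12\|f\|^2=\sum_xq_xf_x-\frac12\Var\Bigl(\sum_xq_xX_x\Bigr)+\frac12\|f-Kq\|^2.
\end{equation}
With $M=\sum_ye_ye_y^{\top}$ we have $K_\eps(x,x)=e_x\cdot(I+\eps M)^{-1}e_x$. Minimizing a quadratic form therefore gives
\begin{equation}\label{eq:mass}
 1-K_\eps(x,x)=\min_{u\in\cH}\Bigl\{\|u-K(x,\cdot)\|^2+\eps\sum_yu_y^2\Bigr\}.
\end{equation}

\subsection{The one-site potential}\label{sec:psi}
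A standard normal variable conditioned to exceed $-t$ has mean $q=q(t)$ and variance $1-qv$, where $v=t+q$. Also $q'=-qv$ and $v'=1-qv>0$. Thus $v$ increases from $0$ to $\infty$ while $q$ decreases, and differentiating \eqref{eq:psi} gives $\psi'(v)=-q$. In particular, $\psi$ is well defined, convex and decreasing. Since $\psi(v)=\log(\sqrt{2\pi}\,q)-qv+v^2/2$, it tends to infinity as $v\downarrow0$. Using Mills' ratio, we also have
\begin{equation}\label{eq:psifacts}
 v|\psi'(v)|<1,\qquad\text{and}\qquad\psi(v)\sim\bP(v),\quad|\psi'(v)|\sim v\bP(v)\quad\text{as }v\to\infty.
\end{equation}
Subtracting the mean from the conditioned variable shows that
\begin{equation}\label{eq:nu}
 \nu_v(\mathrm ds)=e^{\psi(v)-|\psi'(v)|s}\,\one_{\{s>-v\}}\,\phi(s)\dd s
\end{equation}
is a centered probability measure.

\subsection{Centering}
For a log-concave $\Theta:\R^n\to[0,1]$ that is positive near the origin, put
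\[
 Z[\Theta]=\min_{z\in\R^n}\int\Theta(w)\,e^{-z\cdot w}\dd\gamma(w).
\]
The integral is strictly convex and coercive in $z$. Its minimizer is characterized by the fact that the probability measure proportional to $\Theta e^{-z\cdot w}\gamma$ is centered. We call this measure $\mu_\Theta$. Clearly $Z[1]=1$, and $Z[\Theta]$ is nondecreasing in $\Theta$. For $v\in(0,\infty)^A$ we abbreviate $Z(v)=Z[\one_{\Omega(v)}]$.

\begin{lemma}\label{lem:center}
If $f\in\cH$ and $h+f>0$, then
\[
 \cL(h)\le\tfrac12\|f\|^2-\log Z(h+f).
\]
The conditional mean $m$ satisfies $h+m>0$, and equality holds for $f=m$.
\end{lemma}
\begin{proof}
Write $f_x=e_x\cdot z$. Translating by $z$,
\[
 \gamma(\Omega(h))=e^{-|z|^2/2}\int_{\Omega(h+f)}e^{-z\cdot w}\dd\gamma(w).
\]
This gives the inequality. After normalization, the measure on the right is the law of $w-z$ under $\gamma(\,\cdot\mid\Omega(h))$. It is centered when $f=m$, and then $z$ is the minimizer. Finally, $X_x>-h_x$ almost surely on $\Omega(h)$, so $h+m>0$.
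\end{proof}

We use Pr\'ekopa's theorem \cite{Pre} that marginals of log-concave functions are log-concave. In particular, if a finite measure has a log-concave density with respect to $\gamma$, its image under $X_x$ has density $k\phi$ with $k$ log-concave. The next consequence is standard.

\begin{lemma}\label{lem:subgauss}
For every $b\in\R^n$, $\mu_\Theta[e^{b\cdot w}]\le e^{|b|^2/2}$. Hence $\mu_\Theta[(b\cdot w)^2]\le|b|^2$, and $\mu_\Theta(X_y\le-t)\le e^{-t^2/2}$ for $t\ge0$.
\end{lemma}
\begin{proof}
The function $b\mapsto e^{-|b|^2/2}\mu_\Theta[e^{b\cdot w}]=\int\frac{\mathrm d\mu_\Theta}{\mathrm d\gamma}(w+b)\dd\gamma(w)$ is log-concave. At $b=0$ it equals one and its gradient vanishes, so it is at most one everywhere.
\end{proof}

\section{A centered product inequality}\label{sec:product}

Correlation inequalities for centered, rather than symmetric, convex constraints go back to Szarek and Werner \cite{SW}. They were proved in much greater generality by Nakamura and Tsuji \cite{NT}. The following inequality is of this type, and we do not claim it as new. We give a direct proof of the form that we need.

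\begin{proposition}\label{prop:product}
For arbitrary unit vectors $(e_x)_{x\in A}$ and every $v\in(0,\infty)^A$,
\[
 -\log Z(v)\le\sum_{x\in A}\psi(v_x).
\]
\end{proposition}
\begin{proof}
We use induction on $|A|$, the case $A=\varnothing$ being trivial. Fix $x\in A$, let $\Omega'$ be the set defined by the other constraints, and let $z$ be the minimizer in $Z(v)$. Put $q=|\psi'(v_x)|$ and $\nu=\nu_{v_x}$. The image of $\one_{\Omega'}e^{-(z-qe_x)\cdot w}\gamma$ under $X_x$ has density $k\phi$ with $k$ log-concave. By \eqref{eq:nu} and the choice of $z$,
\[
 \int k\phi\ge Z[\one_{\Omega'}],\qquad Z(v)=e^{-\psi(v_x)}\nu[k],\qquad\nu[sk(s)]=0.
\]
It therefore suffices to prove $\int k\phi\le c$, where $c=\nu[k]$. Since $\nu$ is centered, $k-c$ is orthogonal in $L^2(\nu)$ to all affine functions.

If $k=c$ almost everywhere on $(-v_x,\infty)$, then $k\le c$ on $\R$ by log-concavity, and we are done. Otherwise, orthogonality forces $k-c$ to change sign at least twice on $(-v_x,\infty)$. Hence $\{k>c\}$ is an interval with endpoints $-v_x<s_1<s_2<\infty$. Let $\ell$ be the affine function that agrees with $e^{qs}$ at $s_1$ and $s_2$. By convexity, $(k(s)-c)(e^{qs}-\ell(s))\le0$ for all $s$, so
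\[
 \int_{-v_x}^\infty(k-c)\phi=e^{-\psi(v_x)}\,\nu\bigl[(k-c)(e^{qs}-\ell)\bigr]\le0.
\]
On $(-\infty,-v_x]$ we have $k\le c$. Together these give $\int k\phi\le c$.
\end{proof}

\section{A dimension-free Poisson estimate}\label{sec:poisson}

In this section $X$ is $(\rho,\eta)$-admissible, and all constants and error terms depend only on $(\rho,\eta)$. We replace the constraint $s\ge-v$ by the convex penalty
\[
 U_v(s)=\tfrac12v^4\min\{s+v,0\}^2.
\]
The key lemma says that, after centering, any number of constraints with larger gaps leave the violation probability at a new site essentially intact. The shift in its proof is of Mermin--Wagner type; compare \cite{Pfi}.

\begin{lemma}[One more constraint]\label{lem:tail}
There are $v_0<\infty$ and a function $\delta_0\ge0$ vanishing at infinity with the following property. Let $x\in A$, $B\subset A\setminus\{x\}$, and $v_y\ge v\ge v_0$ for all $y\in B$. Put $W=\sum_{y\in B}U_{v_y}(X_y)$ and $\mu=\mu_{e^{-W}}$. Then
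\[
 \mu\bigl[1-e^{-U_v(X_x)}\bigr]\ge(1-\delta_0(v))\,\bP(v).
\]
\end{lemma}
\begin{proof}
Put $\tau=(1-\rho)/4$ and $\eps=e^{-\tau^2v^2}$, so that $v^2\eta(\eps)\to0$ as $v\to\infty$. Choose $v_0$ so large that, for all $v\ge v_0$,
\begin{equation}\label{eq:v0}
 \eta(\eps)\le\tau^2,\qquad v^4\le e^{\tau^2v^2},\qquad\tau v\ge2.
\end{equation}

\emph{A localized shift.} By \eqref{eq:A2} and \eqref{eq:mass}, there is $b\in\R^n$ such that $u_y=e_y\cdot b$ satisfies
\begin{equation}\label{eq:spike}
 |b-e_x|^2+\eps\sum_yu_y^2\le\eta(\eps).
\end{equation}
For $y\ne x$, \eqref{eq:A1} gives $u_y\le\rho+|b-e_x|\le1-3\tau$.

Write $\mathrm d\mu/\mathrm d\gamma=e^{-V}$, where $V-W$ is affine. The function $V$ is convex with Lipschitz gradient. Integration by parts and the centering of $\mu$ give $\mu[\nabla V]=-\mu[w]=0$. Let $0\le s\le(1+\tau)v$. Since $U_v''=v^4\one_{(-\infty,-v)}$, Taylor's formula yields
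\begin{align*}
 \mu[V(w-sb)-V(w)]
 &=\mu\bigl[V(w-sb)-V(w)+s\,b\cdot\nabla V(w)\bigr]\\
 &\le\frac{s^2}2\sum_{y\in B}u_y^2\,v_y^4\,\mu\bigl(X_y<-v_y+su_y^+\bigr).
\end{align*}
Here $su_y^+\le(1+\tau)(1-3\tau)v\le(1-2\tau)v_y$. By Lemma~\ref{lem:subgauss}, the last probability is at most $e^{-2\tau^2v_y^2}$. By \eqref{eq:v0} and $v_y\ge v$, we have $v_y^4e^{-2\tau^2v_y^2}\le\eps$. Thus
\begin{equation}\label{eq:shiftcost}
 \mu[V(w-sb)-V(w)]\le\frac{s^2}2\,\eps\sum_yu_y^2.
\end{equation}

\emph{The Laplace transform.} The change of variables $w\mapsto w-sb$ gives
\[
 \mu[e^{-sX_x}]=e^{s^2(u_x-|b|^2/2)}\,\mu\Bigl[\exp\bigl\{s(b-e_x)\cdot w-V(w-sb)+V(w)\bigr\}\Bigr].
\]
We apply Jensen's inequality, and use the centering of $\mu$, the identity $2u_x-|b|^2=1-|b-e_x|^2$, and \eqref{eq:spike}--\eqref{eq:shiftcost}. The result is
\begin{equation}\label{eq:laplace}
 \mu[e^{-sX_x}]\ge\exp\bigl\{\tfrac12s^2(1-\eta(\eps))\bigr\},\qquad0\le s\le(1+\tau)v.
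\end{equation}

\emph{The density.} Under $\mu$, the variable $X_x$ has density $k\phi$ with $k$ log-concave. Let
\[
 R(t)=\int k(r)\phi(r-t)\dd r=e^{-t^2/2}\mu[e^{tX_x}].
\]
Then $R\le1$ on $\R$ by Lemma~\ref{lem:subgauss}, and $R\ge1-v^2\eta(\eps)$ on $[-(1+\tau)v,0]$ by \eqref{eq:laplace}.

Fix $r_0\in[-v-1,-v]$. Since $k$ is unimodal, $k\le k(r_0)$ on one of the two half-lines with endpoint $r_0$. Let $t$ be the point of that half-line at distance $\tau v/2$ from $r_0$. By \eqref{eq:v0}, $t\in[-(1+\tau)v,0]$. On the other half-line, $\phi(r-t)\le e^{-\tau^2v^2/8}\phi(r-r_0)$. Hence $R(t)\le k(r_0)+e^{-\tau^2v^2/8}R(r_0)$, and
\[
 \inf_{[-v-1,-v]}k\ge1-v^2\eta(\eps)-e^{-\tau^2v^2/8}=1-o(1).
\]
It remains to observe that
\[
 \int_0^1\bigl(1-e^{-v^4r^2/2}\bigr)\phi(v+r)\dd r\ge\bP(v)-\bP(v+1)-2v^{-2}\phi(v)=(1-o(1))\bP(v).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:poisson}
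There is a positive nonincreasing function $\psi_-$ on $(0,\infty)$, depending only on $(\rho,\eta)$, such that $\psi_-(v)\sim\bP(v)$ as $v\to\infty$ and
\[
 -\log Z(v)\ge\sum_{x\in A}\psi_-(v_x)\qquad\text{for all }v\in(0,\infty)^A.
\]
\end{proposition}
\begin{proof}
Suppose first that all $v_x\ge v_0$. Label the sites so that $v_1\ge v_2\ge\dots\ge v_{|A|}$, and put $\Theta_j=\exp\{-\sum_{i\le j}U_{v_i}(X_i)\}$. Using the minimizer for $Z[\Theta_{j-1}]$ as a competitor for $Z[\Theta_j]$, and then Lemma~\ref{lem:tail}, we get
\[
 Z[\Theta_j]\le Z[\Theta_{j-1}]\,\mu_{\Theta_{j-1}}\bigl[e^{-U_{v_j}(X_j)}\bigr]
 \le Z[\Theta_{j-1}]\exp\bigl\{-(1-\delta_0(v_j))\bP(v_j)\bigr\}.
\]
Since $\one_{\Omega(v)}\le\Theta_{|A|}$, it follows that $-\log Z(v)\ge\sum_x(1-\delta_0(v_x))\bP(v_x)$. In general, $Z(v)$ is nondecreasing in each coordinate, so the proposition holds with
\[
 \psi_-(v)=\sup_{v'\ge\max\{v,v_0\}}(1-\delta_0(v'))\bP(v').\qedhere
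\]
\end{proof}

\section{Proof of the variational principle}\label{sec:main}

Lemma~\ref{lem:center} and Propositions~\ref{prop:product} and~\ref{prop:poisson} give
\begin{equation}\label{eq:sandwich}
 \frac12\|m\|^2+\sum_x\psi_-(h_x+m_x)\ \le\ \cL(h)\ \le\ \cJ(h).
\end{equation}
To eliminate the unknown mean $m$, we bound $\psi_-$ below by affine functions. For $r\ge0$ put
\[
 \theta(r)=\inf_{y\in\R}(e^{-y}+ry)=r-r\log r\le\theta(1)=1.
\]

\begin{lemma}\label{lem:affine}
As $v\to\infty$, uniformly in $u>0$ and $0\le r\le v^3$,
\[
 \psi_-(u)+r\,v\bP(v)\,(u-v)\ge\bP(v)\bigl(\theta(r)-o(1)(1+r)\bigr).
\]
\end{lemma}
\begin{proof}
Put $y=v(u-v)\ge-v^2$. We must bound $\psi_-(u)/\bP(v)+ry$ from below. If $|y|\le\sqrt v$, Mills' ratio gives $\psi_-(u)/\bP(v)\ge(1-\kappa)e^{-y}$ with $\kappa=o(1)$, and
\[
 (1-\kappa)e^{-y}+ry\ge\theta(r)+r\log(1-\kappa).
\]
If $y>\sqrt v$, then $ry\ge\theta(r)-e^{-\sqrt v}$. If $y<-\sqrt v$, monotonicity of $\psi_-$ gives the lower bound $\frac12e^{\sqrt v}-v^5$, which exceeds one for large $v$.
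\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is part of \eqref{eq:sandwich}. The Euler--Lagrange equation of \eqref{eq:J} is
\begin{equation}\label{eq:EL}
 f^*=Kq,\qquad q_x=|\psi'(v_x)|.
\end{equation}
Thus $\frac12\|m\|^2=\frac12\|f^*\|^2+\sum_xq_x(m_x-f_x^*)+\frac12\|m-f^*\|^2$. Substituting this in \eqref{eq:sandwich} proves \eqref{eq:main} with
\[
 \delta(v)=\Bigl(1-\frac1{\psi(v)}\inf_{u>0}\bigl\{\psi_-(u)+|\psi'(v)|(u-v)\bigr\}\Bigr)^+.
\]
By \eqref{eq:psifacts}, $\delta(v)\le1+1/\psi(v)$, which is bounded for bounded $v$. Lemma~\ref{lem:affine}, with $r=|\psi'(v)|/(v\bP(v))\to1$, shows that $\delta(v)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In (a), \eqref{eq:EL} gives $f^*\ge0$, so all gaps tend to infinity and $\cL\sim\cJ$. On $\{f\ge0\}$, replacing $\psi$ by $\bP$ changes the functional by a factor $1+o(1)$.

In (b), the choice $f=0$ gives the upper bound. For the lower bound, combine \eqref{eq:sandwich}, the identity \eqref{eq:square} with $q_x=h\bP(h)$, and Lemma~\ref{lem:affine} with $r=1$:
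\[
 \cL(h)\ge(1-o(1))|A|\bP(h)-\tfrac12h^2\bP(h)^2\Var\Bigl(\sum_xX_x\Bigr).
\]

In (c), $2\cJ\ge\|f^*\|^2=\sum_xq_xf^*_x\ge\sum_xq_xv_x\ge(1-o(1))v_*^2\sum_x\psi(v_x)$. Now apply \eqref{eq:main}.
\end{proof}

\section{Admissible fields}\label{sec:range}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
\emph{Equivalence of (i) and (ii).} Let $\mathsf m$ be the spectral measure, $S$ the density of its absolutely continuous part, and $\mathsf s$ the mass of its singular part. Write $K^A_\eps$ for the massive covariance of the restriction to $A$. By minimizing a quadratic form,
\[
 K_\eps^A(x,x)=\min_{c\in\R^A}\Bigl\{\Var\Bigl(X_x-\sum_yc_yX_y\Bigr)+\eps^{-1}\sum_yc_y^2\Bigr\}.
\]
As $A\uparrow\Z^d$, this decreases to the infimum of $\int|1-H|^2\dd\mathsf m+\eps^{-1}\int|H|^2$ over trigonometric polynomials $H$. These are dense in $L^2(\mathsf m+\mathrm{Leb})$, so we may minimize pointwise, and the infimum is $\int S/(1+\eps S)$. The smallest function for which \eqref{eq:A2} holds on all finite sets is therefore
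\[
 \eta(\eps)=\mathsf s+\int\frac{\eps S^2}{1+\eps S}>0.
\]
We have
\[
 \frac12\int_{\{S>1/\eps\}}S\le\eta(\eps)-\mathsf s\le\sqrt\eps+\int_{\{S>1/\sqrt\eps\}}S.
\]
Hence $\eta(\eps)\log(1/\eps)\to0$ if and only if (i) holds. Under (i), $K(0,x)<1$ for $x\ne0$, and $K(0,x)\to0$ by the Riemann--Lebesgue lemma. So \eqref{eq:A1} holds as well.

\smallskip\noindent
\emph{Equivalence with (iii).} By Theorem~\ref{thm:main}, (ii) implies (iii). Assume (iii) and fix a number $v>0$. On a finite set $A$, put $f=|\psi'(v)|K\one$ and $h=v\one-f$. By \eqref{eq:EL} and convexity, $f$ is the minimizer for this wall, so $\cJ(h)=\frac12\|f\|^2+|A|\psi(v)$. Then \eqref{eq:main} and Lemma~\ref{lem:center} give
\[
 -\log Z(v\one)\ge(1-\delta(v))|A|\psi(v).
\]
On the other hand, $\gamma$ dominates the measure $e^{-\eps w\cdot Mw/2}\gamma$. This is a Gaussian measure of total mass $\det(I+\eps M)^{-1/2}\ge e^{-\eps|A|/2}$, under whose normalization $X$ has covariance $K^A_\eps$. Proposition~\ref{prop:product}, applied after a linear change of variables, gives
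\[
 -\log Z(v\one)\le\frac\eps2|A|+\sum_{x\in A}\psi\bigl(v\,K_\eps^A(x,x)^{-1/2}\bigr).
\]
Let $A$ grow along cubes. Then $K_\eps^A(x,x)\le1-\eta(\eps)/2$ at all but $o(|A|)$ sites, and $K^A_\eps(x,x)\le1$ everywhere. Therefore
\[
 (1-\delta(v))\psi(v)\le\frac\eps2+\psi\bigl(v+v\eta(\eps)/4\bigr).
\]
Take $\eps=e^{-v^2}$ and let $v\to\infty$. Since $\psi\sim\bP$ and $\bP(v+s)\le e^{-vs}\bP(v)$ for $s\ge0$, we obtain $\exp\{-v^2\eta(e^{-v^2})/4\}\ge1-o(1)$. Thus $\eta(\eps)\log(1/\eps)\to0$, which is (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:network}]
Let $\varphi$ be the GFF and $\omega_x=\sum_y\omega_{xy}$. The hypothesis bounds $\sigma_x^2$ from above. The variable $L\varphi(x)/\omega_x$ is independent of $\varphi_y$ for $y\ne x$, and both its variance and its covariance with $\varphi_x$ equal $1/\omega_x$. Hence $\sigma_x^2(1-K(x,y)^2)\ge1/\omega_x$ for $y\ne x$. This bounds $\sigma_x^2$ from below and gives \eqref{eq:A1}.

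Next put $Y=\sum_yp_T(x,y)\varphi_y$. Then
\[
 \Var Y=\int_{2T}^\infty p_t(x,x)\dd t,\qquad\Cov(\varphi_x-Y,\varphi_y)=\int_0^Tp_t(x,y)\dd t,
\]
and the second expression has $\ell^2$ norm at most $T$ as a function of $y$. Testing \eqref{eq:mass} with $u_y=\Cov(\varphi_x-Y,\varphi_y)/(\sigma_x\sigma_y)$ gives $1-K_\eps(x,x)\le C(\Var Y+\eps T^2)$ on every finite set. The choice $T=\eps^{-1/4}$ proves \eqref{eq:A2}.
\end{proof}

\section{The critical windows}\label{sec:window}

Both (M1) and (M2) are admissible, and $c\le\sigma_x^2\le g$. In this section, $K$, $\|\cdot\|$ and $m$ refer to the unstandardized field on $D_N$; the identity \eqref{eq:square} remains valid with $\varphi$ in place of $X$. With $h=h_N$ and $\cL_N=-\log\Pp(\Omega_N)$, the bounds \eqref{eq:sandwich} read
\begin{equation}\label{eq:sandwich2}
 \frac12\|m\|^2+\sum_{x\in D_N}\psi_-\Bigl(\frac{h+m_x}{\sigma_x}\Bigr)\le\cL_N\le\frac12\|f\|^2+\sum_{x\in D_N}\psi\Bigl(\frac{h+f_x}{\sigma_x}\Bigr)\qquad(f\in\cH).
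\end{equation}

\subsection{The continuum problems}
Let $G$ be the inverse Fourier transform of $(\xi\cdot\mathbf a\xi)^{-\alpha/2}$. It is a positive multiple of $(x\cdot\mathbf a^{-1}x)^{(\alpha-d)/2}$. For a bounded function or a positive measure $\zeta$ on $D$, put $Q(\zeta)=\langle\zeta,G*\zeta\rangle$. This is the quadratic form dual to $\cE$, and $\cE(G*\zeta)=Q(\zeta)$. For bounded $\zeta\ge0$ define
\[
 \cD_\lambda(\zeta)=\lambda\int_D\theta(\zeta)-\frac{\alpha\lambda^2}gQ(\zeta).
\]

\begin{lemma}\label{lem:dual}
\textup{(a)} Problem \eqref{eq:C} has a unique minimizer $F_\lambda$, which is continuous and nonnegative. With $\zeta_\lambda=e^{-F_\lambda}\one_D$, we have $F_\lambda=(2\alpha\lambda/g)\,G*\zeta_\lambda$ and $\cC(\lambda)=\cD_\lambda(\zeta_\lambda)$.

\textup{(b)} $\capa(D)=\sup\{2\int\zeta-Q(\zeta):0\le\zeta\in C_c^\infty(D^\circ)\}$.
\end{lemma}
\begin{proof}
(a) The map $\zeta\mapsto\exp\{-(2\alpha\lambda/g)\,G*\zeta\}$ is a continuous compact self-map of $\{\zeta\in C(D):0\le\zeta\le1\}$. By Schauder's theorem it has a fixed point $\zeta_\lambda$. For every $F$,
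\[
 e^{-F}\ge\theta(\zeta_\lambda)-\zeta_\lambda F\quad\text{on }D,\qquad
 \frac g{4\alpha}\cE(F)-\lambda\int\zeta_\lambda F\ge-\frac{\alpha\lambda^2}gQ(\zeta_\lambda).
\]
Both are equalities for $F=(2\alpha\lambda/g)\,G*\zeta_\lambda$, and the second is an equality only for this function.

(b) By the minimax theorem, with $\nu$ ranging over probability measures on $D$,
\[
 \capa(D)^{-1/2}=\sup_{F\in C_c^\infty,\ \cE(F)\le1}\ \min_\nu\nu[F]=\min_\nu Q(\nu)^{1/2}.
\]
So $\capa(D)$ is the maximum of $2\nu(D)-Q(\nu)$ over positive measures on $D$. By the cone property of Lipschitz domains, a maximizer is a finite sum of positive measures $\nu_i$, each having a truncated open cone $\Gamma_i$ with $\operatorname{supp}\nu_i+\Gamma_i\subset D^\circ$. As $G>0$, each $\nu_i$ has finite energy. Convolve $\nu_i$ with smooth approximate identities compactly supported in $\Gamma_i$. This preserves the mass, and the convolutions converge in energy by dominated convergence in Fourier space.
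\end{proof}

The function $\zeta_\lambda$ is a bounded almost-everywhere limit of nonnegative functions $\zeta\in C_c^\infty(D^\circ)$, along which $Q$ and $\cD_\lambda$ converge. Also, $F_\lambda$ is a limit of functions $F\in C_c^\infty(\R^d)$, both in energy and uniformly on $D$. To see this, approximate $F_\lambda$ in energy, then mollify, and use the Sobolev inequality and the continuity of $F_\lambda$.

\subsection{Three scaling properties}
Let $t=t_N\asymp\sqrt{\log N}$ be deterministic, and put $p_x=\bP(t/\sigma_x)$ and $\pi_x=p_x/p(t)$.

\begin{lemma}\label{lem:scaling}
The following hold in \textup{(M1)}, and almost surely in \textup{(M2)}.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item The measures $N^{-d}\sum_{x\in D_N}\pi_x\,\delta_{(x/N,\sigma_x^2)}$ converge weakly to $\mathrm{Leb}|_D\otimes\delta_g$.
\item For $\zeta\in C_c^\infty(D^\circ)$, we have $N^{-d-\alpha}\Var(\sum_x\pi_x\zeta(x/N)\varphi_x)\to Q(\zeta)$. The same holds with $\pi_x$ replaced by one.
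\item For $F\in C_c^\infty(\R^d)$, there are $f_N\in\cH$ such that $\max_{x\in D_N}|f_N(x)-F(x/N)|\to0$ and $\limsup_NN^{\alpha-d}\|f_N\|^2\le\cE(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof for \textup{(M1)}]
Here $\pi_x=1$, so (S1) is clear. By Poisson summation,
\[
 \sum_x\zeta(x/N)e^{-i\xi\cdot x}=N^d\widehat\zeta(N\xi)+O(N^{-k})\qquad\text{on }[-\pi,\pi]^d,\text{ for every }k.
\]
The variance in (S2) is the integral of the squared modulus of this sum against $S$. As $S$ is integrable and $\widehat\zeta$ decays rapidly, the complement of any neighbourhood of the origin contributes $o(1)$. Rescaling and the asymptotics of $S$ at the origin then give (S2). For (S3), take
\[
 f_N(x)=\int_{|\xi|\le\sqrt N}\widehat F(\xi)e^{i\xi\cdot x/N}\frac{\dd\xi}{(2\pi)^d}.
\]
Then $f_N-F(\cdot/N)\to0$ uniformly. By the spectral representation of $\varphi$, we have $f_N=\Cov(Y,\varphi_\cdot)$ for a variable $Y$ with
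\[
 \Var Y=N^d\int_{|\xi|\le\sqrt N}\frac{|\widehat F(\xi)|^2}{S(\xi/N)}\frac{\dd\xi}{(2\pi)^d}=N^{d-\alpha}(\cE(F)+o(1)).\qedhere
\]
\end{proof}

For (M2) we use two known facts. First, by the heat kernel bounds of \cite{Del},
\begin{equation}\label{eq:green}
 0\le g^\omega(x,y)\le C(1+|x-y|)^{2-d},\qquad 0\le\sigma_x^2-g^\omega_{B(x,R)}(x,x)\le CR^{2-d}.
\end{equation}
Here $g_B^\omega$ is the Green function killed outside $B$, and the second bound follows from the first by the strong Markov property. Second, by \cite[Theorem~2]{DaGu},
\[
 |g^\omega(x,y)-G(x-y)|\le C|x-y|^{3/2-d}\qquad\text{whenever }|x-y|\ge\mathcal M(y),
\]
where the random radii $\mathcal M(y)$ have uniform stretched-exponential tails. By the Borel--Cantelli lemma, almost surely, for every $\kappa>0$,
\begin{equation}\label{eq:homog}
 N^{d-2}g^\omega(x,y)-G\Bigl(\frac{x-y}N\Bigr)\to0\quad\text{uniformly for }|x|,|y|\le N/\kappa,\ |x-y|\ge\kappa N.
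\end{equation}

\begin{proof}[Proof for \textup{(M2)}]
For small $\kappa>0$ we have $p(t)\ge\mathbf P(\sigma_0^2>g-\kappa)\,\bP(t/\sqrt{g-\kappa})$, and the first factor is positive. Hence $\pi_x\le N^{o(1)}$ deterministically, and $\pi_x\to0$ uniformly over the sites with $\sigma_x^2\le g-2\kappa$.

Replace $\sigma_x^2$ by $g^\omega_{B(x,R)}(x,x)$, with $R=\lceil\log^2N\rceil$. By \eqref{eq:green}, this changes $\pi_x$ by a uniform factor $1+o(1)$. The modified weights are $3R$-dependent, are bounded by $N^{o(1)}$, and have mean $1+o(1)$. Apply Hoeffding's inequality on each residue class modulo $4R$, and then the Borel--Cantelli lemma. Almost surely, the averages of $\pi$ over the cubes of side $\lfloor\sqrt N\rfloor$ that meet $D_N$ tend to one uniformly. This proves (S1).

These averages, the bound $\pi\le N^{o(1)}$ and \eqref{eq:green} also give
\[
 \sum_{y\in D_N:\,|y-x|\le\kappa N}\pi_y\,g^\omega(x,y)\le N^{1+o(1)}+C\kappa^2N^2\qquad(x\in D_N).
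\]
So the pairs within distance $\kappa N$ contribute $O(\kappa^2)+o(1)$ to the normalized variance in (S2). On the other pairs we use \eqref{eq:homog} and (S1). Letting $\kappa\downarrow0$ proves (S2), and the same argument applies with unit weights.

For (S3), put $\chi=-\nabla\cdot\mathbf a\nabla F$, so that $G*\chi=F$. Let $Y=N^{-2}\sum_y\chi(y/N)\varphi_y$ and $f_N=\Cov(Y,\varphi_\cdot)$. By \eqref{eq:green} and \eqref{eq:homog}, $f_N-F(\cdot/N)\to0$ uniformly on $D_N$, and $N^{2-d}\Var Y\to\int\chi F=\cE(F)$.
\end{proof}

\subsection{The three regimes}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
In cases (i) and (ii), take $t=h$ and $r=1$. In case (iii), take $t=h_N^*$ and $r=t(t-h)/(2\alpha)$. Then $r=O(t^2)$. In case (iii) we have $h<t$ eventually and $r\to\infty$, because bounded $r$ would make $\lambda_N=p(h)/p(t)$ bounded. In cases (i) and (iii), $t^2\sim2\alpha g\log N$.

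\smallskip\noindent
\emph{Upper bounds on $\cL_N$.} In case (i), use $f=(g/t)f_N$ in \eqref{eq:sandwich2}, with $f_N$ from (S3). By Mills' ratio, the term at $x$ is $(1+o(1))\,p_x\exp\{-gF(x/N)/\sigma_x^2\}$. Since $N^dp(h)=\lambda_Na_N$, property (S1) gives
\[
 \limsup_N\frac{\cL_N}{a_N}\le\frac g{4\alpha}\cE(F)+\lambda\int_De^{-F}.
\]
Now let $F\to F_\lambda$. In case (ii), use $f=0$ and (S1). In case (iii), take $F>1$ on $D$ and $f=(t-h)f_N$. Then $h+f\ge t$ for large $N$, so the sum in \eqref{eq:sandwich2} is $O(a_N)$. This is negligible, because
\begin{equation}\label{eq:speed}
 \tfrac12(t-h)^2N^{d-\alpha}\sim\frac\alpha g\,r^2a_N.
\end{equation}
Optimizing over $F$ gives the capacity.

\smallskip\noindent
\emph{Lower bounds on $\cL_N$.} Fix $0\le\zeta\in C_c^\infty(D^\circ)$, and put $\zeta_x=\zeta(x/N)$ and $q_x=r(t/g)\,p_x\zeta_x$. Expand $\frac12\|m\|^2$ in \eqref{eq:sandwich2} by \eqref{eq:square}. Then apply Lemma~\ref{lem:affine} at each site, with $v=t/\sigma_x$, $u=(h+m_x)/\sigma_x$, and $r\zeta_x\sigma_x^2/g$ in place of $r$. This gives
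\begin{equation}\label{eq:master}
\begin{split}
 \cL_N\ge{}&\sum_{x\in D_N}p_x\Bigl(\theta\bigl(r\zeta_x\sigma_x^2/g\bigr)-o(r)\Bigr)+(t-h)\sum_xq_x\\
 &-\frac12\Var\Bigl(\sum_xq_x\varphi_x\Bigr)+\frac12\|m-Kq\|^2.
\end{split}
\end{equation}
By (S2),
\[
 \frac12\Var\Bigl(\sum_xq_x\varphi_x\Bigr)=\frac{r^2t^2}{2g^2\log N}\cdot\frac{(N^dp(t))^2}{a_N}\,(Q(\zeta)+o(1)).
\]
In case (i), \eqref{eq:master} and (S1) yield
\begin{equation}\label{eq:windowlower}
 \cL_N\ge a_N\bigl(\cD_\lambda(\zeta)-o(1)\bigr)+\tfrac12\|m-Kq\|^2.
\end{equation}
Let $\zeta\to\zeta_\lambda$ and use Lemma~\ref{lem:dual}(a). In case (ii), the variance is $O(\lambda_N^2a_N)$, so $\cL_N\ge\lambda_Na_N(\int_D\theta(\zeta)-o(1))$. Let $\zeta\uparrow\one_{D^\circ}$. In case (iii), $N^dp(t)=a_N$, and the first sum in \eqref{eq:master} is at least $-Ca_Nr\log r$. Hence
\[
 \cL_N\ge\frac\alpha g\,r^2a_N\Bigl(2\int\zeta-Q(\zeta)-o(1)\Bigr),
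\]
and we conclude by \eqref{eq:speed} and Lemma~\ref{lem:dual}(b).

\smallskip\noindent
\emph{The profile.} In case (i), keep $f=(g/t)f_N$ and $q$ as above. By \eqref{eq:windowlower} and \eqref{eq:square},
\begin{align*}
 \limsup_N\frac{\|m-Kq\|^2}{2a_N}&\le\cC(\lambda)-\cD_\lambda(\zeta),\\
 \limsup_N\frac{\|f-Kq\|^2}{2a_N}&\le\frac g{4\alpha}\cE(F)-\lambda\int\zeta F+\frac{\alpha\lambda^2}gQ(\zeta).
\end{align*}
By Lemma~\ref{lem:dual}(a), both right-hand sides tend to zero as $F\to F_\lambda$ and $\zeta\to\zeta_\lambda$. Given $\kappa>0$, we can thus arrange that $|F-F_\lambda|\le\kappa$ on $D$ and that $\|m-f\|^2\le\kappa^2a_N$ for large $N$.

Let $Y_N$ be the left side of \eqref{eq:profile}. By (S2), $\Var Y_N\le C/a_N$. The Cauchy--Schwarz inequality in $\cH$ gives
\[
 \Bigl|\E[Y_N\mid\Omega_N]-N^{-d}\sum_x\chi(x/N)f_N(x)\Bigr|\le\|m-f\|\sqrt{\Var Y_N}\le C\kappa.
\]
Hence $\E[Y_N\mid\Omega_N]\to\int\chi F_\lambda$. By the proof of Lemma~\ref{lem:center}, the recentered conditional law is of the form $\mu_\Theta$. Lemma~\ref{lem:subgauss} therefore gives $\Var(Y_N\mid\Omega_N)\le\Var Y_N\to0$, and \eqref{eq:profile} follows.
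\end{proof}

\subsection{Location of the quenched window}

\begin{proof}[Proof of Proposition~\ref{prop:location}]
The variance $\sigma_0^2$ is the effective resistance from the origin to infinity. Let $j$ be the unit current from the origin to infinity for constant conductances. By Rayleigh monotonicity and \eqref{eq:green}, $g=\sum_ej_e^2/\omega_-$. Put $\Delta=g-\sigma_0^2\ge0$. We claim that
\begin{equation}\label{eq:lifshitz}
 -\log\mathbf E[e^{-s\Delta}]\asymp s^{d/(2d-2)}\qquad(s\to\infty).
\end{equation}
Let $R=s^{1/(2d-2)}$. With probability at least $e^{-CR^d}$, all edges touching $B(0,R)$ have conductance $\omega_-$. On this event \eqref{eq:green} gives $s\Delta\le CsR^{2-d}=CR^d$. This proves the upper bound in \eqref{eq:lifshitz}.

Conversely, Thomson's principle gives $\Delta\ge\sum_ej_e^2(\omega_-^{-1}-\omega_e^{-1})$. By the asymptotics of the lattice Green function \cite[Theorem~4.3.1]{LL}, at least $cR^d$ edges satisfy $|j_e|\ge cR^{1-d}$, that is, $sj_e^2\ge c^2$. The conductances are independent and not almost surely equal to $\omega_-$, so $\mathbf E[e^{-s\Delta}]\le e^{-c'R^d}$. This proves \eqref{eq:lifshitz}.

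By Mills' ratio, $\bP(t/\sigma_0)/\bP(t/\sqrt g)$ lies between $ce^{-Ct^2\Delta}$ and $Ce^{-ct^2\Delta}$ for large $t$. Thus \eqref{eq:lifshitz} gives
\[
 -\log p(t)-\frac{t^2}{2g}\asymp t^{d/(d-1)}.
\]
At $t=h_N^*$ we have $-\log p(t)=2\log N+\log\log N$, and the proposition follows.
\end{proof}

\end{document}
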